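\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\Weights}{\textsc{Weights}}
\newcommand{\Signs}{\textsc{Signs}}
\newcommand{\Shrink}{\textsc{Shrink}}

\title{Semidefinite Rank Reduction in Polylogarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
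Can a solution of a semidefinite program be turned into a low-rank solution quickly in parallel? With $m$ equations, the theorem of Barvinok and Pataki guarantees a solution whose rank $r$ satisfies $r(r+1)/2\le m$. For linear programs, Carath\'eodory's theorem guarantees one with at most $m$ nonzero entries. The algorithms behind these theorems remove one dimension at a time. Sampling is parallel, but the rank or support it produces grows polynomially with $1/\eps$, where $\eps$ is the error allowed.

We give a deterministic parallel algorithm that meets both bounds with no loss. From any feasible point it computes an extreme point of the program with an $\eps$-perturbed right-hand side, in time polylogarithmic in the input size and in $1/\eps$. The problem is therefore in $\NC$ whenever $1/\eps$ is quasi-polynomial. The central step is a walk of polylogarithmic length that removes an inverse polylogarithmic fraction of the dimension of the current face. Its progress is measured by a matrix analogue of the volume of the John ellipsoid. The walk needs suitable weights and a signing of matrices with small norm, and we compute both in $\NC$.
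\end{abstract}

\section{Introduction}

Can a solution of a semidefinite program be turned into a low-rank solution quickly in parallel? Suppose we are given a positive semidefinite matrix that satisfies $m$ linear equations. Barvinok \cite{Barvinok} and Pataki \cite{Pataki} showed that the equations then have a positive semidefinite solution of rank $r$ with $r(r+1)/2\le m$; in fact, every extreme point of the feasible region is such a solution. For diagonal matrices the corresponding statement is Carath\'eodory's theorem, and the task is to convert a feasible solution of a linear program into a basic one.

The constructive proofs all have the same form: move inside the current face until its boundary is reached, and repeat. An iteration may lower the rank by only one, so the number of iterations can be linear in the order of the matrix. For linear programs this procedure underlies the recovery of a basis from an interior solution \cite{Megiddo}, and its sequential running time was improved by Beling and Megiddo \cite{BM}. The other standard way of reaching an extreme point is to optimize a generic linear function. This is of no help in parallel, because linear programming is $\mathsf{P}$-complete \cite{DLR}, even to approximate \cite{Serna}.

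Earlier parallel algorithms avoid the difficulty in one of two ways. The first is to restrict the polytope. Fractional matchings of bipartite graphs and fractional flows can be rounded in $\NC$ by working on many edge-disjoint cycles at once \cite{LPV,Cohen,MV}. A general system of equations has no such supply of disjoint directions.

The second is to give up the bound. Karger and Koller \cite{KK} construct in $\NC$ a distribution that meets $m$ expectation constraints up to a small error $\eps$, but its support is polynomial in $m$ and $1/\eps$. Approximate versions of Carath\'eodory's theorem use a number of points proportional to $1/\eps^2$ \cite{MPVW}. For positive semidefinite constraint matrices, random projection gives rank $O(\eps^{-2}\log m)$ \cite{SYZ}, which is worse than the Barvinok--Pataki bound once $\eps\le m^{-1/4}$. To our knowledge, no polylogarithmic-time algorithm, randomized or deterministic, was known to attain either classical bound for general equations with error $1/\mathrm{poly}(m)$.

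We treat both problems together by working with block-diagonal matrices. A single block gives a semidefinite program, and blocks of order one give a linear program. Let $\mathbb{S}$ be the space of real symmetric $n\times n$ matrices with a prescribed block-diagonal structure.

\begin{theorem}\label{thm:main}
There is a deterministic parallel algorithm that takes a rational linear map $\cA:\mathbb{S}\to\R^m$, a rational matrix $X_0\succeq0$ in $\mathbb{S}$, and $\eps=2^{-\lambda}$ for a positive integer $\lambda$. It returns rational matrices $X,R\succeq0$ in $\mathbb{S}$ such that:
\begin{enumerate}
\item $\cA(X+R)=\cA(X_0)$ and $R\preceq\eps X_0$.
\item $X$ is an extreme point of $\{Y\in\mathbb{S}: Y\succeq0,\ \cA(Y)=\cA(X)\}$. In particular, the ranks $r_1,r_2,\dots$ of its blocks satisfy $\sum_j r_j(r_j+1)/2\le m$.
\end{enumerate}
The matrix $X$ is given as $VV^\top$ with $V$ rational and of full column rank. On inputs of bit length $N$, the algorithm takes time $\lambda\log^{O(1)}(N+\lambda)$ on $(N+\lambda)^{O(1)}$ processors.
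\end{theorem}

No assumption is made on the conditioning of $\cA$ or $X_0$. Some remainder $R$ is unavoidable if the output is to be rational: the $2\times2$ positive semidefinite matrices with diagonal $(1,2)$ have extreme points with off-diagonal entry $\pm\sqrt2$. The running time is polylogarithmic for $\lambda=\log^{O(1)}N$. We do not obtain exponentially small error in $\NC$, and so we do not obtain an exact vertex of an arbitrary linear program. Section~\ref{sec:extensions} gives exact vertices when the subdeterminants are quasi-polynomially bounded, along with two geometric consequences of Theorem~\ref{thm:main}.

\section{Overview and Technical Ideas}

\subsection{The sequential algorithm and the difficulty of removing many dimensions}

After a change of basis, the current point is the identity matrix. The directions in which we can move form a linear space of symmetric matrices; call its dimension $k$. The sequential algorithm picks one direction $D$ and stops at the first singular matrix $I+tD$. To finish in polylogarithmic time, we must instead lower $k$ by an inverse polylogarithmic fraction in each phase.

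We do not try to hit the boundary. We take short steps $I\pm E$, change basis after each of them, and drive many eigenvalues close to zero together. At the end of the phase we move these eigenvalues into $R$. Walks that approach many constraints at once are familiar from discrepancy theory \cite{LM}. There, the space of directions has dimension proportional to the number of coordinates.

Here that is not the case. Close to an extreme point, $k$ is much smaller than the dimension of the ambient space, and this is the range that must be handled to obtain the exact rank bound. Even for linear programs, a step may then make progress on only about $k$ of the many inequalities. The inequalities on which it makes progress may also change from one step to the next. So it is not clear that the progress of different steps adds up on any one of them.

\subsection{A measure of progress that does not depend on the nearest constraints}

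Rather than following eigenvalues, we follow the amount of room around the current point. At the identity, consider all bases $D_1,\dots,D_k$ of the space of directions with
\[ D_1^2+\dots+D_k^2\preceq I. \]
Our potential $\Phi$ is, up to a factor of two, minus the logarithm of the largest volume spanned by such a basis. For diagonal matrices, this is the volume of the John ellipsoid \cite{John} of the largest part of the polytope that is symmetric about the current point. Determinants of this kind were used as barriers by Vaidya \cite{Vaidya}, for semidefinite programs by Anstreicher \cite{Anstreicher}, and with optimized weights by Lee and Sidford \cite{LS}. John ellipsoids have also been used to choose the steps of sampling algorithms \cite{CDWY}. Those algorithms aim to stay away from the boundary, whereas we want $\Phi$ to grow.

We work with the dual description of $\Phi$, in which the variable is a weight matrix $W$. The main inequality says that one of the two steps $I\pm E$ raises the potential by a constant multiple of $\tr(WE^2)$ (Lemma~\ref{lem:step}). For diagonal matrices this follows from Jensen's inequality with $W$ held fixed. For general matrices that argument may give almost nothing, since $E$ can act from the left on one set of directions and from the right on another. In that case we obtain the gain by tilting $W$ against $E$. One of the two arguments always succeeds.

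A good step raises $\Phi$ by $k/\log^{O(1)}n$, and no step shrinks the current matrix by more than a factor of two. After enough steps, the volume has fallen too far to be explained by a few thin directions. Hence many independent directions must involve the small eigenvalues, and discarding those eigenvalues removes all of these directions (Lemma~\ref{lem:exit}).

\subsection{The remaining ingredients}

Two tasks remain. The first is to find nearly optimal weights. We do this with matrix multiplicative weights, using the concavity of a resolvent in place of a bound on the width (Section~\ref{sec:weights}).

The second is to choose the step. If $D_1,\dots,D_k$ are orthonormal for the weights, then every signed sum $E=\sigma\sum_i s_iD_i$ has the same value of $\tr(WE^2)$. So all we need is a signed sum of small operator norm. Random signs will do, by the noncommutative Khintchine inequality \cite{LP}. The usual derandomization fixes the signs one after another \cite{WX}, and constant-wise independence is too weak for bounds of this kind \cite{DMVZ}. We bound the norm of the sum by the second moment of an ordered product of resolvents. Second moments of ordered products can be preserved by a distribution of polynomial support, built along a binary tree (Section~\ref{sec:signs}).

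\section{Preliminaries}

This section fixes notation and states three subroutines, which are analyzed in Section~\ref{sec:ingredients}. We write $\|\cdot\|$ for the operator norm, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$ for the Frobenius inner product and norm. The orthogonal projection onto a subspace $U$ is $\Pi_U$. Throughout,
\[ \ell=4\lceil\log_2(2n)\rceil. \]

\subsection{Faces and frames}

For $X\succeq0$ in $\mathbb{S}$, let
\[ \cK(X)=\{D\in\mathbb{S}:\cA(D)=0,\ \im D\subseteq\im X\},\qquad \kappa(X)=\dim\cK(X). \]
These are exactly the directions $D$ for which $X\pm tD$ is positive semidefinite and has the same image under $\cA$, for small $t>0$. So $X$ is an extreme point in the sense of Theorem~\ref{thm:main} if and only if $\kappa(X)=0$. In that case $\cA$ is injective on a space of dimension $\sum_j r_j(r_j+1)/2$, which gives the rank bound.

A \emph{frame} is a rational block-diagonal matrix $V$ with linearly independent columns. Its blocks may be rectangular, and may have no columns. If $X=VV^\top$, the matrices in $\mathbb{S}$ with image in $\im X$ are the matrices $VDV^\top$, where $D$ is symmetric and block-diagonal.

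We use exact rational linear algebra freely. Determinants, characteristic polynomials, inverses, ranks, kernels, maximal independent sets of columns, Gram--Schmidt orthogonalization without normalization, tests for positive semidefiniteness, and products of polynomial matrices are all computable in $\NC$ \cite{Csanky,BGH,Berkowitz}. The next lemma both limits the size of our numbers and discards small eigenvalues. It always rounds downwards, so that the error can be added to $R$.

\begin{lemma}\label{lem:round}
Let $0<\mu,\delta<1$, and let $Y$ be a rational symmetric block-diagonal matrix of order at most $n$ with $\mu I\preceq Y\preceq\mu^{-1}I$. There is an $\NC$ procedure \Round\ that returns a frame $G$ with
\[ 0\preceq Y-GG^\top\preceq4\delta I\qquad\text{and}\qquad G^\top G\succeq\delta I. \]
The entries of $G$ are dyadic rationals with $O(\log(2n/\mu\delta))$ bits.
\end{lemma}

\subsection{Weights}

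Let $B_1,\dots,B_k$ be linearly independent symmetric $r\times r$ matrices. A matrix $W\succ0$ defines the inner product $\langle D,D'\rangle_W=\tr(WDD')$ on their span. Let $H(W)$ be the Gram matrix of $B_1,\dots,B_k$ in this inner product, and put
\[ S(W)=\sum_{i,j}\bigl(H(W)^{-1}\bigr)_{ij}B_iB_j. \]
Then $S(W)=\sum_iD_i^2$ for every $W$-orthonormal basis $D_1,\dots,D_k$ of the span. In particular, $\tr(WS(W))=k$.

\begin{lemma}\label{lem:weights}
There is a procedure \Weights\ that takes rational $B_1,\dots,B_k$ and $0<\eta\le1$, and returns a rational $W\succ0$ with $\tr W=k$ and $S(W)\preceq(1+\eta)I$. It performs $O(\eta^{-2}\log(2r))$ iterations, each of them in $\NC$.
\end{lemma}

\subsection{Signs}

\begin{lemma}\label{lem:signs}
Let $D_1,\dots,D_k$ be rational symmetric $r\times r$ matrices with $\sum_iD_i^2\preceq2I$, where $r\le n$ and $k\le n^2$. There is an $\NC$ procedure \Signs\ that returns $s\in\{-1,1\}^k$ with $\|\sum_is_iD_i\|\le30\ell^2$.
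\end{lemma}

\section{Main Algorithm}

We use the parameters
\[ \sigma=\frac1{120\ell^2},\qquad \eta=\frac{\sigma^2}{2000},\qquad \delta=2^{-C(\lambda+\ell)},\qquad T=2+\frac2\eta\Bigl\lceil\log_2\frac n{\delta^2}\Bigr\rceil, \]
where $C$ is a sufficiently large integer constant. All calls to \Round\ and \Weights\ use these values of $\delta$ and $\eta$.

\subsection{Reducing the dimension in phases}

The algorithm repeats a procedure \Shrink, whose guarantee is as follows.

\begin{lemma}\label{lem:phase}
Let $V$ be a frame such that $X=VV^\top$ has $\tr X\le n$ and $\kappa(X)\ge1$. The procedure \Shrink\ returns a frame $V'$ and a rational $R'\succeq0$ in $\mathbb{S}$ such that $X'=V'V'^\top$ satisfies
\[ \cA(X'+R')=\cA(X),\quad \tr X'\le n,\quad \tr R'\le4\delta n(T+1),\quad \kappa(X')\le(1-\eta/6)\,\kappa(X). \]
It performs $O(T)$ operations, each taking polylogarithmic time on polynomially many processors. If $\kappa(X)\ge2$, then $V'$ is $V$ times a dyadic matrix with $O(T)$-bit entries.
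\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to the case $X_0=I$. By symmetric Gaussian elimination in each block, write $X_0=L\Lambda L^\top$, where $L$ is a frame and $\Lambda$ is a positive diagonal matrix. This is in $\NC$: choose a maximal independent set of columns, after which all entries are ratios of minors. Choose a rational diagonal $\Gamma$ with $(1-\eps/2)\Lambda\preceq\Gamma^2\preceq\Lambda$, and put $V_0=L\Gamma$. Then
\[ 0\preceq X_0-V_0V_0^\top\preceq(\eps/2)X_0, \]
and we place this difference in $R$. The injective map $Y\mapsto V_0YV_0^\top$ sends $I$ to $V_0V_0^\top$ and preserves $\kappa$, once $\cA$ is composed with it. So it suffices to solve the problem for $X_0=I$ with $\tr R\le\eps/2$.

Start with $V=I$ and call \Shrink\ until $\kappa(VV^\top)=0$, adding up the remainders. Initially $\kappa\le n^2$, so there are at most $J=12\eta^{-1}\lceil\log_2(2n)\rceil$ calls. The remainders have total trace at most $4\delta n(T+1)J$. Since $J=\ell^{O(1)}$ and $T=C\lambda\,\ell^{O(1)}$, this is at most $\eps/2$ when $C$ is large enough.

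Only the last call can have $\kappa=1$. Before that call, the entries of $V$ have $O(JT)$ bits. Every other number is computed from $V$ and the input within a single phase, or is a sum of at most $J$ such numbers. All bit lengths are therefore polynomial in $N+\lambda$. There are $O(JT)=\lambda\,\ell^{O(1)}$ operations in total, which gives the stated running time.
\end{proof}

\subsection{A single phase}

We now describe \Shrink\ when $\kappa(X)\ge2$; the case $\kappa(X)=1$ is treated directly in the proof of Lemma~\ref{lem:phase}. Let $r$ be the number of columns of $V$. To keep the trace from growing, we move only in the space
\[ \cL=\{D\text{ symmetric and block-diagonal}:\ \cA(VDV^\top)=0,\ \tr(VDV^\top)=0\}. \]
Its dimension $k$ is at least $\kappa(X)-1\ge\kappa(X)/2$. Fix a rational basis $B_1,\dots,B_k$ of $\cL$.

During the phase the current point is $VGG^\top V^\top$, for an invertible frame $G$ of order $r$. In the coordinates that make this point the identity, the basis becomes $B_i^G=G^{-1}B_iG^{-\top}$. The \emph{score} of $G$ is
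\[ \phi(G)=\ln\det H(W), \]
where $W$ is the output of \Weights\ on $B_1^G,\dots,B_k^G$ and $H(W)$ is the Gram matrix of that basis. Two scores can be compared exactly by comparing the determinants.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1:} $\Shrink(V)$ when $\kappa(VV^\top)\ge2$.
\begin{enumerate}
\item Let $G\leftarrow I$.
\item Repeat $T$ times:
\begin{enumerate}
\item Let $W\leftarrow\Weights(B_1^G,\dots,B_k^G)$.
\item Orthogonalize $B_1^G,\dots,B_k^G$ in $\langle\cdot,\cdot\rangle_W$. Scale the results by rationals so that their norms lie in $[1/2,1]$, and call them $\tilde D_1,\dots,\tilde D_k$.
\item Let $s\leftarrow\Signs(\tilde D_1,\dots,\tilde D_k)$ and $E\leftarrow\sigma\sum_is_i\tilde D_i$.
\item Let $G_\pm\leftarrow G\cdot\Round(I\pm E)$. Replace $G$ by whichever of $G_+,G_-$ has the larger score.
\end{enumerate}
\item Let $G'\leftarrow\Round(GG^\top)$. Return $V'=VG'$, and let $R'$ be the sum of the parts discarded by the calls to \Round\ whose results were used.
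\end{enumerate}
\end{minipage}}
\end{center}

The analysis uses the following potential. For $r\times r$ matrices $Y,Z\succ0$, let $H(Y,Z)$ be the positive definite $k\times k$ matrix with entries $\tr(ZB_iY^{-1}B_j)$. Thus $H(I,W)=H(W)$. Define
\begin{equation}\label{eq:phi}
\Phi(Y)=\sup_{Z\succ0}\ \bigl[\ln\det H(Y,Z)-\tr(ZY)+k\bigr].
\end{equation}
We need three facts about $\Phi$, which are proved in Section~\ref{sec:potential}.

\begin{lemma}\label{lem:basic}
The potential has the following properties.
\begin{enumerate}
\item If $Y'\preceq Y$, then $\Phi(Y')\ge\Phi(Y)$.
\item $\Phi(GYG^\top)$ equals the potential of $Y$ with respect to the basis $B_1^G,\dots,B_k^G$.
\item $\phi(G)\le\Phi(GG^\top)\le\phi(G)+\eta k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:step}
Let $W\succ0$ satisfy $\tr W=k$ and $S(W)\preceq2I$. Let $E$ be symmetric with $\|E\|\le1/4$. Then
\[ \max\{\Phi(I+E),\Phi(I-E)\}\ \ge\ \ln\det H(W)+\frac1{203}\tr(WE^2). \]
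\end{lemma}

\begin{lemma}\label{lem:exit}
Suppose that $Y\succeq2^{-T}I$ and that $Y\succeq\delta\,\Pi_U$ for a subspace $U$. Let $k'$ be the dimension of $\{D\in\cL:\im D\subseteq U\}$. Then
\[ \Phi(Y)-\Phi(I)\le k\ln(n/\delta^2)+2(k-k')\,T\ln2. \]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Suppose first that $\kappa(X)\ge2$, and consider one iteration. We have $\sum_i\tilde D_i^2\preceq S(W)\preceq2I$, so Lemma~\ref{lem:signs} applies and $\|E\|\le1/4$. Since $\delta\le1/16$, the matrix $G_1=\Round(I\pm E)$ satisfies $\frac12I\preceq G_1G_1^\top\preceq2I$. In particular it is invertible, and $2^{-T}I\preceq GG^\top\preceq2^TI$ throughout the phase.

The matrix $GEG^\top$ lies in $\cL$. So $VG(I\pm E)G^\top V^\top$ has the same trace and the same image under $\cA$ as the current point. Rounding discards $VG(I\pm E-G_1G_1^\top)G^\top V^\top$. This matrix is positive semidefinite and at most $4\delta$ times the current point, so its trace is at most $4\delta n$. Likewise, the last step discards $V(GG^\top-G'G'^\top)V^\top\preceq4\delta X$. This proves the first three assertions. The claims about time and bit length follow from Lemmas~\ref{lem:round}--\ref{lem:signs}; within the phase, $G$ is a product of at most $T$ matrices returned by \Round.

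Next we show that the score grows. By orthogonality, $\tr(WE^2)\ge\sigma^2k/4$, and $\sigma^2/812\ge2\eta$. Apply Lemma~\ref{lem:step} to the basis $B_1^G,\dots,B_k^G$. By the first two parts of Lemma~\ref{lem:basic}, one of the two signs gives
\[ \Phi(G_\pm G_\pm^\top)\ge\Phi\bigl(G(I\pm E)G^\top\bigr)\ge\phi(G)+2\eta k. \]
By the third part, each iteration therefore raises the score by at least $\eta k$. Hence the final matrix $Y=GG^\top$ satisfies
\[ \Phi(Y)-\Phi(I)\ge\eta k(T-1). \]
Let $U=\im G'$. Then $Y\succeq G'G'^\top\succeq\delta\,\Pi_U$. The choice of $T$ gives $\eta(T-1)-\ln(n/\delta^2)\ge\eta T/2$, so Lemma~\ref{lem:exit} yields
\[ k-k'\ge\frac{\eta k}{4\ln2}\ge\frac{\eta k}3. \]
The space $\cK(X')$ consists of the matrices $VDV^\top\in\cK(X)$ with $\im D\subseteq U$. Its codimension in $\cK(X)$ is thus at least $k-k'\ge\eta\,\kappa(X)/6$.

Finally, suppose that $\kappa(X)=1$. Let $VDV^\top$ span $\cK(X)$, with the sign chosen so that its trace is at most $0$. Since $V^\top V\succ0$, the matrix $D$ has a negative eigenvalue. Scale $D$ by a positive rational so that the least eigenvalue of $I+D$ lies in $[\delta/4,\delta/2]$; this can be done in $\NC$ by approximating the roots of the characteristic polynomial \cite{Neff}. Put $G'=\Round(I+D)$ and $V'=VG'$. The first three assertions hold as before.

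The matrix $G'$ is not square, since otherwise $I+D\succeq\delta I$. Take a unit vector $v$ orthogonal to $\im G'$. Then $v^\top(I+D)v\le4\delta<1$, so $Dv\ne0$. Hence $\im D\not\subseteq\im G'$, and $\kappa(X')=0$.
\end{proof}

\section{The Potential}\label{sec:potential}

In this section we prove Lemmas~\ref{lem:basic}, \ref{lem:step} and~\ref{lem:exit}. Replacing the basis $B_i$ by $D_i=\sum_jM_{ij}B_j$ replaces $H(Y,Z)$ by $MH(Y,Z)M^\top$. This only adds the constant $2\ln|\det M|$ to $\Phi$, so in each proof we may use whichever basis is convenient.

\subsection{Upper bounds from bases}

Any choice of $Z$ bounds $\Phi$ from below. Upper bounds come from bases that fit around $Y$.

\begin{lemma}\label{lem:dual}
Let $M$ be invertible, and suppose that the matrices $D_i=\sum_jM_{ij}B_j$ satisfy $\sum_iD_iY^{-1}D_i\preceq Y$. Then $\Phi(Y)\le-2\ln|\det M|$.
\end{lemma}

\begin{proof}
Write $H=H(Y,Z)$. Applying $\ln t\le t-1$ to each eigenvalue gives
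\[ \ln\det(MHM^\top)\le\tr(MHM^\top)-k=\sum_i\tr(ZD_iY^{-1}D_i)-k\le\tr(ZY)-k. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
If $Y'\preceq Y$, then $H(Y',Z)\succeq H(Y,Z)$ and $\tr(ZY')\le\tr(ZY)$. This gives the first part. The second follows from the substitution $Z\mapsto G^\top ZG$ in \eqref{eq:phi}.

For the third part, we may now assume that $G=I$. Taking $Z=W$ gives the lower bound, because $\tr W=k$. A $W$-orthonormal basis has $-2\ln|\det M|=\ln\det H(W)$ and $\sum_iD_i^2\preceq(1+\eta)I$. Dividing this basis by $\sqrt{1+\eta}$ and applying Lemma~\ref{lem:dual} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
Take $B_1,\dots,B_k$ orthonormal in the Frobenius inner product, with $\im B_i\subseteq U$ for $i\le k'$. Put $\theta_i=1/\delta$ for $i\le k'$, and $\theta_i=2^T$ otherwise. The assumptions on $Y$ give $-\theta_iY\preceq B_i\preceq\theta_iY$, and so $B_iY^{-1}B_i\preceq\theta_i^2Y$. Lemma~\ref{lem:dual}, applied to $D_i=B_i/(\theta_i\sqrt k)$, shows that
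\[ \Phi(Y)\le k\ln k+2k\ln(1/\delta)+2(k-k')\,T\ln2. \]
On the other hand, the choice $Z=(k/r)I$ gives $\Phi(I)\ge k\ln(k/r)$. Subtract, and use $r\le n$.
\end{proof}

\subsection{The gain from one step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We work in a $W$-orthonormal basis $D_1,\dots,D_k$, so that $\ln\det H(W)=0$. Let $g=\frac12(\Phi(I+E)+\Phi(I-E))$. Define
\[ U_i=D_iW^{1/2},\qquad P_i=D_iEW^{1/2},\qquad w=\tr(WE^2),\qquad q=\sum_i\|EU_i\|_F^2. \]
The matrices $U_i$ are orthonormal in the Frobenius inner product, and
\begin{equation}\label{eq:P}
\sum_i\|P_i\|_F^2=\tr\bigl(WE\,S(W)\,E\bigr)\le2w.
\end{equation}
We bound $g$ from below in two ways. In each case we choose $Z$ for $Y=I+E$, make the corresponding choice for $I-E$, and take the average. Terms that are odd in $E$ then cancel.

\emph{Keeping the weights.} Take $Z=W$. Then $H(Y,W)$ has entries $\langle U_i,Y^{-1}U_j\rangle$. Rotate the basis $U_i$ so that this matrix is diagonal, and apply Jensen's inequality to each diagonal entry. This gives
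\[ \ln\det H(Y,W)\ge-\sum_i\langle U_i,(\ln Y)U_i\rangle, \]
and the right-hand side is unaffected by the rotation. The average of $k-\tr(WY)$ over the two signs is zero. Since $-\frac12\ln(I-E^2)\succeq\frac12E^2$, we obtain
\begin{equation}\label{eq:first}
g\ge q/2.
\end{equation}

\emph{Tilting the weights.} Let $a=1/29$, and take
\[ Z=\tfrac12W+\tfrac12(I-2aE)W(I-2aE)=W-a(EW+WE)+2a^2EWE. \]
The part of $k-\tr(ZY)$ that is even in $E$ equals $(2a-2a^2)w$. It remains to bound the determinant of $H=H(Y,Z)$.

We have $Y^{-1}\succeq I-E\succeq\frac34I$ and $Z\succeq\frac12W$, so $H\succeq\frac13I$. For a second bound, replace $Y^{-1}$ by $I-E$, and then drop the positive semidefinite term $2a^2EWE$ from $Z$. This gives $H\succeq I+K$, where
\[ K=-K_1-a(K_2+K_2^\top),\qquad (K_1)_{ij}=\langle U_i,EU_j\rangle,\qquad (K_2)_{ij}=\langle P_i,(I-E)U_j\rangle. \]

We use the scalar inequality $\ln\max\{\frac13,1+t\}\ge t-t^2$, which holds for all real $t$. Indeed, the derivative of $\ln(1+t)-t+t^2$ is $t(1+2t)/(1+t)$. So on $[-\frac23,\infty)$ this function is smallest at $-\frac23$ or at $0$, and it is nonnegative at both points. For $t<-\frac23$ we have $t-t^2<-\frac{10}9<\ln\frac13$. Comparing the ordered eigenvalues of $H$ with those of $\frac13I$ and $I+K$ now gives
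\[ \ln\det H\ge\tr K-\|K\|_F^2. \]

By Bessel's inequality and \eqref{eq:P}, we have $\|K_1\|_F^2\le q$ and $\|K_2\|_F^2\le\frac{25}{16}\cdot2w$. Therefore
\[ \|K\|_F^2\le2\|K_1\|_F^2+8a^2\|K_2\|_F^2\le2q+25a^2w. \]
The even part of $\tr K$ is $2a\sum_i\langle P_i,EU_i\rangle$. By the Cauchy--Schwarz inequality and \eqref{eq:P}, it is at least $-2a\sqrt{2wq}\ge-q-2a^2w$. Collecting the terms,
\begin{equation}\label{eq:second}
g\ge(2a-29a^2)w-3q=w/29-3q.
\end{equation}
Adding six times \eqref{eq:first} to \eqref{eq:second} gives $7g\ge w/29$, as required.
\end{proof}

\section{Other Algorithmic Ingredients}\label{sec:ingredients}

Here we supply the three subroutines used by Algorithm~1.

\subsection{Rounding a matrix downwards}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We treat each block separately; let $Y$ now denote one block, of order $r$. Let $\gamma$ be a sufficiently high constant power of $\mu\delta/2n$.

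The discriminant of the characteristic polynomial of $Y+t\diag(1,\dots,r)$ is a nonzero polynomial in $t$ of degree less than $r^2$. Trying $r^2$ small rational values of $t$ in parallel, we find a matrix $\tilde Y$ with simple spectrum and $\|\tilde Y-Y\|\le\gamma$. Its eigenvalues are separated by an amount whose logarithm is polynomially bounded, and they can be approximated to polynomially many bits in $\NC$ \cite{Neff}. The projection onto the eigenvector for an eigenvalue $\nu$ is $\adj(\nu I-\tilde Y)/\chi'(\nu)$, where $\chi$ is the characteristic polynomial. So unit eigenvectors can be approximated to polynomially many bits as well.

Keep the eigenpairs $(\nu,v)$ whose approximate eigenvalue, correct to within $\gamma$, is at least $3\delta$. Let $G_0$ have the columns $\sqrt{\nu-\delta}\,v$. The spectrum of $\tilde Y-G_0G_0^\top$ lies in $[\min\{\mu,\delta\}-\gamma,\ 3\delta+\gamma]$, and $G_0^\top G_0\succeq(2\delta-\gamma)I$. Both bounds leave room for error. Hence any dyadic matrix $G$ whose entries are within $\gamma$ of those of $G_0$ has the required properties.
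\end{proof}

\subsection{Finding the weights}\label{sec:weights}

For diagonal matrices, Cohen, Cousins, Lee and Yang \cite{CCLY} approximate the John ellipsoid by averaging the iterates of a multiplicative update. We also average iterates, and we use the matrix multiplicative weights method \cite{AK} to produce them.

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $F(W)=(I+S(W))^{-1}$, so that $0\prec F(W)\preceq I$. We need two properties of $F$.

First, $F$ is concave in the positive semidefinite order. To see this, stack $B_1,\dots,B_k$ into a $kr\times r$ matrix $\cB$. Then $S(W)=\cB^\top(H(W)\otimes I)^{-1}\cB$, and the Woodbury identity gives
\[ v^\top F(W)v=\min_y\ \bigl[y^\top(H(W)\otimes I)y+\|v-\cB^\top y\|^2\bigr]. \]
The right-hand side is a minimum of affine functions of $W$.

Second, suppose that $\rho\succ0$ has trace one. Then $\tr(\rho\,S(k\rho))=1$, so Jensen's inequality gives $\tr(\rho\,F(k\rho))\ge1/2$.

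Put $\theta=\eta/24$ and $L=\lceil\theta^{-2}\log_2(2r)\rceil$, and start with $C_0=0$. For $t=1,\dots,L$, let
\[ \rho_t=e^{-\theta C_{t-1}}/\tr e^{-\theta C_{t-1}}. \]
Compute a rational positive definite matrix $\tilde\rho_t$ of trace one that is within $\theta$ of $\rho_t$ in trace norm. Such a matrix, with entries of $O(\log(2r/\theta))$ bits, is obtained by truncating the exponential series, mixing in a small multiple of $I$, and rounding. Then compute $F_t=F(k\tilde\rho_t)$ exactly, and set $C_t=C_{t-1}+F_t$.

By the second property, $\tr(\rho_tF_t)\ge\frac12-\theta$. The Golden--Thompson inequality and the bound $e^{-\theta F_t}\preceq I-\theta(1-\theta)F_t$ give
\[ \tr e^{-\theta C_t}\le\tr e^{-\theta C_{t-1}}\cdot\exp\bigl(-\theta(1-\theta)(\tfrac12-\theta)\bigr). \]
Multiplying these inequalities,
\[ \lambda_{\min}(C_L/L)\ge(1-\theta)(\tfrac12-\theta)-\frac{\ln r}{\theta L}\ge\tfrac12-3\theta. \]
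Return $W=(k/L)\sum_t\tilde\rho_t$. By concavity, $F(W)\succeq C_L/L$. Therefore
\[ S(W)\preceq\frac{1+6\theta}{1-6\theta}\,I\preceq(1+\eta)I. \qedhere \]
\end{proof}

\subsection{Finding the signs}\label{sec:signs}

Put $A_i=D_i/(15\ell)$ and $\beta=1/(100\ell)$, so that $\sum_iA_i^2\preceq\beta I$. It suffices to find signs with $\|\sum_is_iA_i\|\le2\ell$. For $s\in\{-1,1\}^k$, define
\[ P_s(z)=(I-zs_kA_k)^{-1}\cdots(I-zs_1A_1)^{-1},\qquad \Gamma(s)=\frac1{2\pi}\int_0^{2\pi}\|P_s(e^{\mathrm{i}t})\|_F^2\,dt. \]
The function $P_s$ is holomorphic and invertible on a neighborhood of the closed unit disc.

We first show that $\Gamma(s)$ controls the norm of the signed sum. The argument adapts the complex-analytic proof of the multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel \cite{SBT}, in the half-disc form used by Garg, Lee, Song and Srivastava \cite{GLSS}.

\begin{lemma}\label{lem:disc}
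For every $s$, we have $\|\sum_is_iA_i\|\le2\ln(1+\Gamma(s))$.
\end{lemma}

\begin{proof}
The function $u(z)=\ln\|P_s(z)\|$ is subharmonic. On the imaginary axis every factor of $P_s$ is a contraction, so $u\le0$ there. Let $h$ be the harmonic function on the disc that equals $\max\{u,0\}$ on the right half of the circle and satisfies $h(-\bar z)=-h(z)$. It vanishes on the imaginary axis, so the maximum principle gives $u\le h$ on the right half of the disc.

As $x\downarrow0$, we have $P_s(x)=I+x\sum_is_iA_i+O(x^2)$. Comparing $u$ with $h$ along the positive real axis and using the Poisson formula,
\[ \lambda_{\max}\Bigl(\sum_is_iA_i\Bigr)\le\frac{\partial h}{\partial x}(0)=\frac1\pi\int_0^{2\pi}h(e^{\mathrm{i}t})\cos t\,dt\le\frac1\pi\int_0^{2\pi}\ln\bigl(1+\|P_s(e^{\mathrm{i}t})\|_F^2\bigr)\,dt. \]
By Jensen's inequality, the last expression is at most $2\ln(1+\Gamma(s))$. The same argument for $P_s(-z)$ bounds the least eigenvalue.
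\end{proof}

\begin{lemma}\label{lem:moment}
For independent uniform signs, $\Ex\,\Gamma(s)\le4r$.
\end{lemma}

\begin{proof}
Fix $z$ with $|z|=1$. Let $T_i=(I-z^2A_i^2)^{-1}$; then $\|T_i\|\le2$ and
\[ (I-zs_iA_i)^{-1}=I+zs_iT_iA_i+z^2A_iT_iA_i. \]
Let $Q_t$ be the product of the $t$ rightmost factors of $P_s(z)$, and put $y_t=T_tA_tQ_{t-1}$. Note that $y_t$ depends only on $s_1,\dots,s_{t-1}$. We have
\begin{equation}\label{eq:Q}
Q_t=I+z\sum_{i\le t}s_iy_i+z^2\sum_{i\le t}A_iy_i,
\end{equation}
and hence
\[ T_t^{-1}y_t=A_t+z\sum_{i<t}s_iA_ty_i+z^2\sum_{i<t}A_tA_iy_i. \]
Regard the three terms on the right as sequences indexed by $t$, with the norm $\|y\|_*=(\sum_t\Ex\|y_t\|_F^2)^{1/2}$.

The first has norm at most $\sqrt{\beta r}$. In the second, the summands are martingale differences and so are orthogonal; its norm is at most $\sqrt\beta\,\|y\|_*$. For the third, the block matrix $(A_tA_i)_{t,i}$ has operator norm at most $\beta$. By repeated halving of the index set, its strictly lower triangular part is a sum of $\lceil\log_2k\rceil\le\ell$ matrices, each made of submatrices on disjoint rows and columns. So the third term has norm at most $\ell\beta\,\|y\|_*$.

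It follows that $\|y\|_*\le2\sqrt{\beta r}+0.22\,\|y\|_*$, and so $\|y\|_*\le0.3\sqrt r$. Substituting into \eqref{eq:Q},
\[ \bigl(\Ex\|Q_k\|_F^2\bigr)^{1/2}\le\sqrt r+(1+\sqrt\beta)\,\|y\|_*\le2\sqrt r. \qedhere \]
\end{proof}

It remains to replace the uniform distribution by one of polynomial support. Like Karger and Koller \cite{KK}, we merge small distributions along a binary tree and thin the result after each merge. The thinning is sampling by leverage scores \cite{SS}, carried out with pairwise independence \cite{Luby}.

\begin{lemma}\label{lem:thin}
Given $v_1,\dots,v_M\in\Q^D$, a positive rational probability vector $p$, and $0<\gamma\le1$, one can find in $\NC$ a probability vector $p'$ with $O(D^2/\gamma^2)$ nonzero entries such that
\[ \sum_jp'_jv_jv_j^\top\preceq(1+\gamma)\sum_jp_jv_jv_j^\top. \]
\end{lemma}

\begin{proof}
Append a coordinate equal to $1$ to every vector. Then retain a maximal linearly independent set of coordinates, say $d\le D+1$ of them. The other coordinates are linear functions of these, so it is enough to work with the retained ones. Now $\Sigma=\sum_jp_jv_jv_j^\top$ is invertible, and the positive numbers $\tau_j=p_jv_j^\top\Sigma^{-1}v_j$ sum to $d$.

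Let $t=\lceil36d^2/\gamma^2\rceil$. We may assume that $M>t$. Choose a prime $Q$ between $M(d+1)$ and $2M(d+1)$. Assign $c_j=\lceil M\tau_j\rceil$ distinct residues modulo $Q$ to each index $j$. A residue assigned to $j$ represents the matrix $(Qp_j/c_j)v_jv_j^\top$, and an unassigned residue represents $0$.

For a uniformly random residue, this matrix has mean $\Sigma$. After multiplication by $\Sigma^{-1/2}$ on both sides, its Frobenius norm equals its trace, is at most $Q/M\le4d$, and has mean $d$. Let $\tilde\Sigma$ be the average of the matrices represented by $a+b,a+2b,\dots,a+tb$, where $a,b$ are uniformly random residues. These samples are pairwise independent, so
\[ \Ex\bigl\|\Sigma^{-1/2}\tilde\Sigma\,\Sigma^{-1/2}-I\bigr\|_F^2\le4d^2/t\le\gamma^2/9. \]
The squared norm is the rational number $\tr((\Sigma^{-1}\tilde\Sigma-I)^2)$. Trying all pairs $(a,b)$ in parallel, we find one with
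\[ (1-\gamma/3)\Sigma\preceq\tilde\Sigma\preceq(1+\gamma/3)\Sigma. \]
The appended coordinate shows that the new weights sum to at least $1-\gamma/3$. Normalizing them gives $p'$, since $(1+\gamma/3)/(1-\gamma/3)\le1+\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
We have
\[ (I-zs_iA_i)^{-1}=\frac{(I+zs_iA_i)\adj(I-z^2A_i^2)}{\det(I-z^2A_i^2)}, \]
and the denominator does not depend on $s_i$. For an interval $J$ of indices, let $v_J(s)$ be the coefficient vector of the ordered product of the numerators over $J$. It is a rational vector of dimension $O(r^3k)$, computable in $\NC$. Two facts are immediate. If $J$ is the concatenation of $J_1$ and $J_2$, then $v_J$ is a linear function of $v_{J_1}\otimes v_{J_2}$. And $\Gamma(s)$ is a fixed positive semidefinite quadratic form in $v_{[k]}(s)$.

Arrange the indices at the leaves of a balanced binary tree, and give each leaf the uniform distribution on its sign. At an internal node $J$, form the product of the distributions of its two children. Then thin it by Lemma~\ref{lem:thin}, applied to the vectors $v_J(s)$ with $\gamma=1/k$.

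Tensor products respect the order on positive semidefinite matrices. By induction, the second moment matrix of $v_J$ under the distribution at $J$ is therefore at most $(1+1/k)^{|J|-1}$ times the one under uniform signs. All supports have polynomial size. If probabilities are stored as integer weights, their bit length at most doubles, plus a polynomial, from one level to the next, and so it stays polynomial.

By Lemma~\ref{lem:moment}, the distribution at the root has $\Ex\,\Gamma(s)\le4er<11r$. By Lemma~\ref{lem:disc}, some $s$ in its support has $\|\sum_is_iA_i\|\le2\ln(12r)\le2\ell$. We test all members of the support in parallel and return the first that meets this bound.
\end{proof}

\section{Extensions}\label{sec:extensions}

We give three consequences of Theorem~\ref{thm:main}. The first two have the running time and processor count stated there.

\begin{corollary}
Let $p$ be given as a rational convex combination of points $p_1,\dots,p_n\in\Q^d$. One can find a convex combination $q$ of at most $d+1$ affinely independent points among them such that, in every norm, $\|p-q\|\le\eps\max_{i,j}\|p_i-p_j\|$.
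\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with blocks of order one to the equations $\sum_ix_i(p_i,1)=(p,1)$. The points in the support of $X$ are affinely independent, and $t=\tr R\le\eps$. Let $q$ be the combination with coefficients $X/(1-t)$. Then $p=(1-t)q+tq'$ for some $q'$ in the convex hull.
\end{proof}

The next statement is a parallel form of Barvinok's theorem on realizing distances \cite{Barvinok}.

\begin{corollary}
Given rational points in a Euclidean space and $m$ pairs of them, one can find rational points in $\R^r$, with $r(r+1)/2\le m$, such that the squared distance of each given pair is multiplied by a factor in $[1-\eps,1]$.
\end{corollary}

\begin{proof}
Let $X_0$ be the Gram matrix, and impose one equation for each squared distance. Each of these is a linear functional that is nonnegative on positive semidefinite matrices. Its value on $R$ therefore lies between $0$ and $\eps$ times its value on $X_0$. The new points are the rows of $V$.
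\end{proof}

For linear programs with small subdeterminants, the remainder can be removed altogether.

\begin{theorem}
Let $A\in\Z^{m\times n}$ have all subdeterminants at most $\Delta\ge1$ in absolute value, and let $b\in\Z^m$. Given $\Delta$ and a rational point $x_0$ of $\{x\ge0:Ax=b\}$, a vertex of this polyhedron can be found in $\NC$, provided that $\Delta$ and $\|x_0\|_1$ are quasi-polynomially bounded.
\end{theorem}

\begin{proof}
Delete redundant rows. Apply Theorem~\ref{thm:main} with $\eps<1/(\Delta^2(1+\|x_0\|_1))$, obtaining vectors $x,\rho\ge0$ with $A(x+\rho)=b$ and $\|\rho\|_1<\Delta^{-2}$. The columns in the support of $x$ are independent; extend them to a basis $B$. Then
\[ A_B^{-1}b=x_B+A_B^{-1}A\rho. \]
By Cramer's rule, the entries of $A_B^{-1}A$ are at most $\Delta$ in absolute value. So every entry of $A_B^{-1}b$ is greater than $-1/\Delta$. These entries are integer multiples of $1/\det A_B$, and hence they are nonnegative. Thus $B$ is a feasible basis.
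\end{proof}

\section{Discussion}

The main question left open is whether the factor $\log(1/\eps)$ in the running time can be replaced by a power of $\log\log(1/\eps)$. A positive answer would give an exact vertex of any linear program, from a feasible point, in $\NC$. Each step of our walk changes the eigenvalues by at most a constant factor, so this would require steps of a different kind.

We have not tried to optimize the exponents, and the processor count is a large polynomial. Most of it is spent in \Signs, which can be replaced by a random choice if randomness is allowed. Is there an algorithm of polylogarithmic depth whose work is close to that of the sequential procedure?

Finally, our algorithm needs the equations and the cone to be given explicitly. Can a feasible point be rounded in the same way for natural polytopes with exponentially many inequalities, such as the cut relaxations used in network design?

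\end{document}
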